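\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\wt}{wt}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\os}{\bar{\sigma}}
\newcommand{\oP}{\overline{P}}
\newcommand{\indic}[1]{\mathrm{1}_{\{#1\}}}

\title{The integrable snake model by counting inversions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A snake configuration is a permutation of a discrete torus under which every
site stays put or takes one step right, up or down. Johnston and Shiatis showed
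that Fibonacci-weighted configurations without vertical two-cycles are the
pushforward of a signed determinantal process, and so computed their partition
and correlation functions. Their proof rests on the classification of torus
links. We give a short, self-contained proof that uses no topology and never
examines the long cycles of a configuration: after a shift by one step to the
left, the parity of the number of inversions can be read off directly.
\end{abstract}

\maketitle

\section{Introduction and overview}

\subsection{Kasteleyn theory}
A weighted count of the perfect matchings of a bipartite graph is a sum over
permutations, and it differs from a determinant only in its signs. Kasteleyn
\cite{Kas} and Temperley and Fisher \cite{TF} discovered that for domino tilings
of a rectangle these signs can be absorbed into the matrix. On a torus,
Kasteleyn used four matrices in place of one. Galluccio and Loebl \cite{GL} and
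Tesler \cite{Tes} treated surfaces of higher genus, and Tesler also allowed edges
to cross, at the price of a sign for each crossing. Once the signs are under
control, the rest is linear algebra. In particular, local probabilities are
given by minors of the inverse matrices, as in Kenyon \cite{Ken}.

\subsection{Lozenge tilings}
Lozenge tilings of a torus correspond to permutations under which each site
stays put or steps right or up; see Gorin \cite[Section 3.3]{Gor} for their
enumeration. A common way to find the sign of such a permutation is to draw its
cycles as closed curves. Disjoint, non-contractible simple closed curves on a
torus share their winding numbers, up to orientation, and these numbers are
coprime. This determines the parity of the number of cycles. A recent instance
of the argument is in Powell \cite{Pow}. For a circulant analogue, Loehr,
Warrington and Wilf \cite{LWW} determine the cycle type combinatorially.

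There is another route, which is the one closest to ours. If $k$
non-intersecting walkers move on a ring, then each passage across a fixed cut
permutes their order cyclically and contributes a sign $(-1)^{k-1}$. This
observation is used by Fulmek \cite{Ful} and by Liechty and Wang \cite{LW}, and
it is applied to toric dimers in \cite{Tor}. Jiang and Hou
\cite[Appendix A]{JH} also state the sign formula for lozenge tilings, with a
derivation that they describe as elementary. We claim no novelty in the lozenge
case.

\subsection{The integrable snake model}
Johnston and Shiatis \cite{JS} allow a fourth option, a step down. Two vertical
neighbours may then exchange places, which corresponds to a pair of crossing
edges in the dimer graph. Configurations with no such exchange are called pure.
The main result of \cite{JS} may be summarised as follows.

\begin{thm}[Johnston and Shiatis]\label{thm:main}
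With Fibonacci weights, the law of a random pure snake configuration on a
discrete torus is the pushforward of an affine combination of four signed
determinantal measures. Its partition function and all of its correlations have
explicit expressions in terms of determinants.
\end{thm}

The precise statements are Theorems \ref{thm:pf}, \ref{thm:cf} and
\ref{thm:full} below, which carry the same numbers in \cite{JS}. Our purpose is
to give a simpler proof of all three. We do not revisit the scaling limits
which \cite{JS} derives from them.

The difficult step in \cite{JS} is the computation of a sign. It passes through
two facts about torus links, whose proofs are sketched there, and then a parity
calculation that uses coprimality \cite[Sections 4.4 and 4.5]{JS}. We replace
all of this by one count of inversions, which handles windings and crossings
together. The idea of expanding the Fibonacci weights over two-cycles belongs to
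\cite{JS}, and the linear algebra is classical. We prove these parts as well, so
that nothing is assumed beyond basic facts on permutations, determinants and the
discrete Fourier basis.

\subsection{Overview of the article}
\begin{itemize}
\item Section \ref{sec:statements} defines the model, states the results and
explains the idea of the proof. It also records a small correction to the
product formula for the weights in \cite{JS}.
\item Section \ref{sec:proofs} contains all of the proofs. The new argument is
in Section \ref{sec:sign}.
\end{itemize}

\section{Statements of the main results}\label{sec:statements}

\subsection{Foundational results}
Let $\T=\Z_{m_1}\times\Z_{m_2}$, where $m_1\ge1$ and, as in \cite{JS},
$m_2\geq3$. We represent a site $x=(x_1,x_2)$ by its \textbf{column}
$x_1\in\{0,\dots,m_1-1\}$ and its \textbf{height} $x_2\in\{0,\dots,m_2-1\}$. Put
$\e^1=(1,0)$, $\e^2=(0,1)$ and $\mathcal S=\{0,\e^1,\e^2,-\e^2\}\subset\Z^2$.

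A \textbf{generalised snake configuration} is a bijection $\os\colon\T\to\T$ of
the form $\os(x)=x+s(x)$, with \textbf{steps} $s(x)\in\mathcal S$. A
\textbf{snakelet} is a pair $\{x,x+\e^2\}$ with $s(x)=\e^2$ and
$s(x+\e^2)=-\e^2$. We write $N(\os)$ for the number of snakelets. Configurations
with none are \textbf{pure}, and are denoted by $\sigma$.%
\footnote{If $m_1=1$, the steps $0$ and $\e^1$ have the same effect. We then
regard $s$ as part of the configuration, and read $\os(x)=x+\f$ as $s(x)=\f$. If
$m_1=2$, a horizontal two-cycle is not a snakelet.}

Fix $\alpha>0$ and $\beta,\gamma,\delta\ge0$, and set
\[
\wt(\os):=(-1)^{N(\os)}\prod_{x\in\T}c(s(x)),\qquad
c(0)=\alpha,\quad c(\e^1)=\beta,\quad c(\e^2)=\gamma,\quad c(-\e^2)=\delta.
\]
Let $p,q\in\mathbb C$ satisfy $p+q=1$ and $pq=\gamma\delta/\alpha^2$. A
\textbf{vertical gap} of a pure configuration $\sigma$ is a maximal set of
vertically consecutive sites of $\T$ with step $0$. The \textbf{Fibonacci
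factor} of $\sigma$ is the product over its gaps
\begin{equation}\label{eq:J}
J(\sigma):=\prod_g J_g,\qquad
J_g:=\begin{cases}
\sum_{j=0}^{|g|}p^jq^{|g|-j}&\text{if }|g|<m_2,\\[2pt]
p^{m_2}+q^{m_2}&\text{if $g$ is a whole column}.
\end{cases}
\end{equation}
The first expression is the polynomial $f_{|g|}(-\gamma\delta/\alpha^2)$ of
\cite{JS}. For the second, see Remark \ref{rem:column}. The partition function
and, when $Z\neq0$, the law of the model are
\[
Z:=\sum_{\sigma\text{ pure}}\wt(\sigma)J(\sigma),\qquad
P(\sigma):=\frac{\wt(\sigma)J(\sigma)}{Z}.
\]

Write $\iota=\sqrt{-1}$. For $\theta\in\{0,1\}^2$ and $v\in\Z^2$, let
$\chi_\theta(v):=e^{\pi\iota(\theta_1v_1/m_1+\theta_2v_2/m_2)}$. Define a matrix
indexed by $\T$, and a constant, by
\[
K_\theta(x,y):=\sum_{\f\in\mathcal S}c(\f)\chi_\theta(\f)\indic{y=x+\f},\qquad
C_\theta:=\tfrac12(-1)^{(\theta_1+m_1+1)(\theta_2+m_2+1)}.
\]
Let $\Omega_\theta$ be the set of $(z,w)\in\mathbb C^2$ with
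$z^{m_1}=(-1)^{\theta_1}$ and $w^{m_2}=(-1)^{\theta_2}$.

\begin{thm}\label{thm:pf}
For all values of the parameters,
\[
Z=\sum_{\theta\in\{0,1\}^2}C_\theta\det K_\theta
\qquad\text{and}\qquad
\det K_\theta=\prod_{(z,w)\in\Omega_\theta}(\alpha+\beta z+\gamma w+\delta w^{-1}).
\]
\end{thm}

\begin{rem}\label{rem:column}
The factor $J$ is defined twice in \cite{JS}. In Section 2.1 there, it is a
product of the polynomials $f_{|g|}$. In Section 4.2 it is a sum over placements
of snakelets, and this is the form used in the proofs. By Lemma \ref{lem:push},
our definition agrees with the second. The first differs from it only when
$\sigma$ fixes a whole column, since that gap is a ring and not a segment. The
distinction is necessary. For $m_2=3$ and $\beta=0$, the sum of determinants
equals $(\alpha^3+\gamma^3+\delta^3-3\alpha\gamma\delta)^{m_1}$, whereas using
$f_3$ for a whole column would give
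$Z=(\alpha^3+\gamma^3+\delta^3-2\alpha\gamma\delta)^{m_1}$.
\end{rem}

The \textbf{probabilistic regime} is $\alpha^2\ge4\gamma\delta$. The parameters
are \textbf{generic} if $|\alpha+\gamma w+\delta w^{-1}|\ne\beta$ whenever
$w^{m_2}=\pm1$. By Theorem \ref{thm:pf}, genericity makes every $K_\theta$
invertible. Whenever $K_\theta$ is invertible and $Z\ne0$, we put
$\lambda_\theta:=C_\theta\det K_\theta/Z$ and
\[
H_\theta(x,y):=\frac1{m_1m_2}\sum_{(z,w)\in\Omega_\theta}
\frac{z^{x_1-y_1}w^{x_2-y_2}}{\alpha+\beta z+\gamma w+\delta w^{-1}},
\qquad x,y\in\Z^2.
\]
Inside the arguments of $H_\theta$ and $\chi_\theta$, addition is carried out in
$\Z^2$.

\begin{thm}\label{thm:cf}
In the probabilistic regime, $P$ is a probability measure. If the parameters are
also generic, then for distinct sites $x^1,\dots,x^r$,
\[
P\Big(\bigcap_{i=1}^r\{\sigma(x^i)=x^i+\e^1\}\Big)
=\sum_{\theta\in\{0,1\}^2}\lambda_\theta
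\det_{i,j=1}^r\big[\beta H_\theta(x^i+\e^1,x^j)\big].
\]
\end{thm}

\subsection{Proof ideas: holes, inversions and pushforwards}
The \textbf{shape} $\sh(\os)$ is the pure configuration obtained by changing
both steps of every snakelet to $0$. The following identity, due to \cite{JS}
apart from the case of a whole column, explains the Fibonacci factor.

\begin{lemma}\label{lem:push}
For every pure $\sigma$ we have
$\sum_{\os:\,\sh(\os)=\sigma}\wt(\os)=\wt(\sigma)J(\sigma)$.
\end{lemma}

Thus $Z=\sum_{\os}\wt(\os)$. To compare this sum with a determinant, we need the
sign of $\os$. As $\os$ is a bijection, its steps add up to zero in $\T$, so
there are integers $L$ and $W$ with
\begin{equation}\label{eq:LW}
\sum_{x\in\T}s(x)=(m_1L,\,m_2W)\qquad\text{in }\Z^2.
\end{equation}

\begin{proposition}\label{prop:sign}
Every generalised snake configuration satisfies
\[
\sgn(\os)=(-1)^{N(\os)+(m_1-1)L+(m_2-L-1)W}.
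\]
\end{proposition}

A snake may spend many steps in one column, which makes its cycles awkward to
follow. We therefore look at $x\mapsto\os(x)-\e^1$ instead. This map fixes the
sites that step right. The other sites, which we call \textbf{holes}, all move
exactly one column to the left and at most one unit vertically, so it is easy to
see when two of them change order. This is the usual particle--hole duality for
lattice paths. The device of cancelling one kind of step by a translation and
then comparing signs also occurs in Swan's proof \cite{Swa} of Rankin's theorem.

To state the general correlation formula, set
\begin{equation}\label{eq:Q}
Q_\theta(\os):=\sgn(\os)\prod_{x\in\T}c(s(x))\chi_\theta(s(x)),\qquad
\oP_\theta:=\frac{Q_\theta}{\det K_\theta},
\end{equation}
and write $\oP_\theta[F]:=\sum_{\os}F(\os)\oP_\theta(\os)$. Let
$R_x^{\f}(\os):=\indic{s(x)=\f}$ and $T_x^{\f}:=R_x^{\f}\circ\sh$. The indicator
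of a snakelet on $\{x,x+\e^2\}$ is $S_x:=R_x^{\e^2}R_{x+\e^2}^{-\e^2}$, so the
definition of the shape reads
\begin{equation}\label{eq:T}
T_x^0=R_x^0+S_x+S_{x-\e^2},\quad
T_x^{\e^1}=R_x^{\e^1},\quad
T_x^{\e^2}=R_x^{\e^2}-S_x,\quad
T_x^{-\e^2}=R_x^{-\e^2}-S_{x-\e^2}.
\end{equation}
A \textbf{word} is a product of indicators $R_x^{\f}$ in which no pair $(x,\f)$
is repeated. Since indicators are idempotent, \eqref{eq:T} expands every product
of the $T_x^{\f}$ as an integer combination of words.

\begin{thm}\label{thm:full}
Suppose that $Z\ne0$ and that every $K_\theta$ is invertible, as happens for
generic parameters in the probabilistic regime.
\begin{enumerate}
\item Each $\oP_\theta$ is a real signed measure of total mass one,
$\sum_\theta\lambda_\theta=1$, and $P$ is the pushforward of
$\sum_\theta\lambda_\theta\oP_\theta$ under $\sh$.
\item For every word,
\[
\oP_\theta\Big[\prod_{i=1}^rR_{x^i}^{\f^i}\Big]
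=\prod_{i=1}^rc(\f^i)\,\det_{i,j=1}^r\big[H_\theta(x^i+\f^i,x^j)\big].
\]
\item If $\prod_{i=1}^rT_{x^i}^{\f^i}=\sum_\kappa a_\kappa U_\kappa$ is any
expansion into words $U_\kappa$, then
\[
P\Big(\bigcap_{i=1}^r\{\sigma(x^i)=x^i+\f^i\}\Big)
=\sum_\kappa a_\kappa\sum_{\theta\in\{0,1\}^2}\lambda_\theta\,\oP_\theta[U_\kappa].
\]
\end{enumerate}
\end{thm}

\section{Kasteleyn theory for the integrable snake model}\label{sec:proofs}

\subsection{The Fibonacci factor}

\begin{proof}[Proof of Lemma \ref{lem:push}]
The configurations of shape $\sigma$ arise by placing disjoint snakelets in the
gaps of $\sigma$, and each snakelet multiplies the weight by
$-\gamma\delta/\alpha^2=-pq$. The sum over placements factorises over the gaps.

Let $F_n$ be this sum for a segment of $n$ sites. Then $F_0=F_1=1$, and
considering the top site gives $F_n=F_{n-1}-pqF_{n-2}$. As $p+q=1$, it follows
that $\sum_nF_nt^n=(1-pt)^{-1}(1-qt)^{-1}$, that is,
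$F_n=\sum_{j=0}^np^jq^{n-j}$. In a whole column, the snakelet joining heights
$m_2-1$ and $0$ is either absent or present, so the sum is
$F_{m_2}-pqF_{m_2-2}=p^{m_2}+q^{m_2}$. These are the factors in \eqref{eq:J}.
\end{proof}

\subsection{Snake configurations and inversions}\label{sec:sign}

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Let $\rho(x):=\os(x)-\e^1$. Translation by $\e^1$ consists of $m_2$ cycles of
length $m_1$, so
\begin{equation}\label{eq:shift}
\sgn(\os)=(-1)^{(m_1-1)m_2}\sgn(\rho).
\end{equation}
The permutation $\rho$ fixes the $m_1L$ sites with step $\e^1$, and hence
permutes the holes. It sends the holes of each column injectively to holes of
the cyclically preceding column. All columns therefore contain the same number
of holes, namely $k:=m_2-L$.

Order the holes by column, and within a column by height. The sign of $\rho$ is
given by the parity of the number of pairs of holes whose order it inverts. Two
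holes in different columns are inverted exactly when one of them lies in column
$0$. There are $(m_1-1)k^2$ such pairs.

For pairs in the same column, put $\varepsilon(x)=1$ if $x$ steps up from height
$m_2-1$, put $\varepsilon(x)=-1$ if $x$ steps down from height $0$, and put
$\varepsilon(x)=0$ otherwise. In the first two cases we say that $x$
\textbf{wraps}. The height of $\rho(x)$ is $x_2+s(x)_2-m_2\varepsilon(x)$.
Summing over $x\in\T$ and using \eqref{eq:LW} gives $\sum_x\varepsilon(x)=W$. For
distinct holes $x,y$ in one column, we have
\begin{equation}\label{eq:pair}
\indic{\rho\text{ inverts }x,y}\equiv
\indic{x,y\text{ form a snakelet}}+\varepsilon(x)+\varepsilon(y)\pmod 2.
\end{equation}
Indeed, there are three cases.
\begin{itemize}
\item Neither wraps. The two heights change by at most one and remain distinct.
They change order exactly when they are adjacent and are exchanged, that is,
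when $x,y$ form a snakelet.
\item Exactly one wraps. It moves from one extreme height to the other, so the
pair is inverted. The pair is not a snakelet, since in a snakelet both sites
wrap or neither does.
\item Both wrap. The top and bottom heights are exchanged, so the pair is an
inverted snakelet.
\end{itemize}
Each hole belongs to $k-1$ pairs within its column, so the right-hand sides of
\eqref{eq:pair} add up to $N(\os)+(k-1)W$. Hence
\[
\sgn(\rho)=(-1)^{(m_1-1)k^2+N(\os)+(k-1)W}.
\]
Substitute this into \eqref{eq:shift} and use $m_2+k^2\equiv m_2-k=L\pmod2$.
\end{proof}

\subsection{The partition function as a sum of determinants}

\begin{proof}[Proof of Theorem \ref{thm:pf}]
Each row of $K_\theta$ is a sum of four terms, one for each step. Expanding the
determinant multilinearly in the rows gives
\begin{equation}\label{eq:expand}
\det K_\theta=\sum_{\os}Q_\theta(\os).
\end{equation}
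By \eqref{eq:LW}, $\prod_x\chi_\theta(s(x))=(-1)^{\theta_1L+\theta_2W}$. With
$a=\theta_1+m_1+1$ and $b=\theta_2+m_2+1$, Proposition \ref{prop:sign} therefore
yields
\begin{equation}\label{eq:CQ}
C_\theta Q_\theta(\os)=\tfrac12(-1)^{ab+aL+bW+LW}\wt(\os)
=\tfrac12(-1)^{(a+W)(b+L)}\wt(\os).
\end{equation}
The last exponent is odd for exactly one of the four values of $\theta$, so
\begin{equation}\label{eq:key}
\sum_{\theta\in\{0,1\}^2}C_\theta Q_\theta(\os)=\wt(\os).
\end{equation}
Summing over $\os$, and using \eqref{eq:expand} and Lemma \ref{lem:push}, gives
the formula for $Z$.

As $(z,w)$ ranges over $\Omega_\theta$, the functions
$\phi_{z,w}(x):=z^{x_1}w^{x_2}/\chi_\theta(x)$ range over the $m_1m_2$ characters
of $\T$. They form an orthogonal basis, each with squared norm $m_1m_2$. The
definition of $K_\theta$ gives
\begin{equation}\label{eq:eigen}
K_\theta\phi_{z,w}=(\alpha+\beta z+\gamma w+\delta w^{-1})\,\phi_{z,w},
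\end{equation}
and $\det K_\theta$ is the product of these eigenvalues.
\end{proof}

\begin{rem}
Summing \eqref{eq:CQ} over $\theta_1$ alone gives $\wt(\os)$ if
$L\equiv\theta_2+m_2+1\pmod2$, and $0$ otherwise. This is the refinement from
which \cite{JS} starts when passing to the infinite cylinder.
\end{rem}

\subsection{Correlation functions}

\begin{proof}[Proof of Theorem \ref{thm:full}]
The function $Q_\theta$ is real by \eqref{eq:CQ}, so $\oP_\theta$ is real and of
total mass one by \eqref{eq:expand}. Theorem \ref{thm:pf} gives
$\sum_\theta\lambda_\theta=1$. Dividing \eqref{eq:key} by $Z$ gives
$\sum_\theta\lambda_\theta\oP_\theta=\wt/Z$, whose pushforward is $P$ by Lemma
\ref{lem:push}. This proves (1). Part (3) follows by linearity, because
$T_x^{\f}=R_x^{\f}\circ\sh$.

In (2), if one site occurs with two different steps, then the word is zero and
the matrix has two equal columns. So suppose that the sites $x^i$ are distinct.
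Let $M$ be obtained from $K_\theta$ by keeping, in each row $x^i$, only the term
belonging to the step $\f^i$. Expanding $\det M$ as in \eqref{eq:expand} shows
that
\[
\oP_\theta\Big[\prod_{i=1}^rR_{x^i}^{\f^i}\Big]
=\frac{\det M}{\det K_\theta}=\det(MK_\theta^{-1}).
\]
Outside the rows $x^1,\dots,x^r$, the matrix $MK_\theta^{-1}$ agrees with the
identity. Its determinant is therefore its principal minor on these $r$ sites.
The orthogonal diagonalisation \eqref{eq:eigen} gives
$K_\theta^{-1}(x,y)=\chi_\theta(y-x)H_\theta(x,y)$, for any representatives
$x,y\in\Z^2$. The entries of the minor are thus
\[
c(\f^i)\chi_\theta(\f^i)K_\theta^{-1}(x^i+\f^i,x^j)
=c(\f^i)\,\frac{\chi_\theta(x^j)}{\chi_\theta(x^i)}\,H_\theta(x^i+\f^i,x^j).
\]
The factors $\chi_\theta$ cancel in the determinant, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
If $\alpha^2\ge4\gamma\delta$, then $p$ and $q$ are non-negative reals with sum
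one, so $J>0$ by \eqref{eq:J}. Every pure configuration then makes a
non-negative contribution to $Z$, and the one whose steps are all $0$ makes a
positive contribution. Hence $Z>0$ and $P$ is a probability measure. Since
$T_x^{\e^1}=R_x^{\e^1}$, the correlation formula is the case
$\f^1=\dots=\f^r=\e^1$ of Theorem \ref{thm:full}.
\end{proof}

\end{document}
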